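\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\df}{def}

\title{Counting Maximal Cliques and Listing Wedges\\ in $c$-Closed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$c$-closed} if any two nonadjacent vertices have fewer than $c$ common neighbours. Fox, Roughgarden, Seshadhri, Wei and Wein showed that for fixed $c\ge2$, the largest number of maximal cliques in an $n$-vertex $c$-closed graph lies between $\Omega(n^{3/2})$ and $O(n^{2-2^{1-c}})$. They asked for the correct dependence on $n$, and for a faster way to list wedges (induced paths on three vertices). We read both questions as domination problems in the complement graph, where the heavy-vertex method of Künnemann and Redzic gives an upper bound and an algorithm.
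\begin{itemize}
\item \emph{Maximal cliques.} The exponent $3/2$ is wrong for every $c\ge3$. We construct $3$-closed graphs with $\Omega(n^{8/5})$ maximal cliques and $5$-closed graphs with $\Omega(n^{7/4})$ maximal cliques. This settles the question for $K_4$-free graphs and every $c\ge5$, where the answer is $\Theta(n^{7/4})$. For unrestricted graphs the exact exponent remains open.
\item \emph{Wedges.} The $w$ wedges of a $c$-closed graph with $m$ edges can be listed deterministically in time $O(n+cm+w)=O(cn^2)$. The latter bound is optimal, which settles the second question.
\end{itemize}
\end{abstract}

\section{Introduction}

In a social network, two people with many mutual friends are usually friends themselves. Fox, Roughgarden, Seshadhri, Wei and Wein~\cite{FRSWW} turned this observation into a graph class: a graph is \emph{$c$-closed} if any two distinct nonadjacent vertices have at most $c-1$ common neighbours. Much of the algorithmic interest in the class comes from the fact that its members have few maximal cliques; see~\cite{RS} for a survey.

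Let $F(n,c)$ be the largest number of maximal cliques in a $c$-closed graph on $n$ vertices. Fox et al.\ proved that
\[
F(n,c)\le \min\Big\{3^{(c-1)/3}\,n^2,\ \ 4^{(c+4)(c-1)/2}\,n^{2-2^{1-c}}\Big\},
\]
and that $F(n,c)=\Omega(n^{3/2})$ for each fixed $c\ge2$. The exponents agree for $c=2$ and differ for all larger $c$. Their enumeration algorithm first lists all \emph{wedges}, that is, induced paths on three vertices. They left open the following two problems.
\begin{itemize}
\item Determine how $F(n,c)$ depends on $n$ when $c$ is fixed.
\item Find a faster algorithm for listing the wedges of a $c$-closed graph.
\end{itemize}
Later work extended the upper bounds to near-cliques~\cite{BHJRS} and to blow-ups of fixed patterns~\cite{BWWZ}, and refined the enumeration algorithm~\cite{Man}. To our knowledge, neither exponent for $F(n,c)$ has been improved.

Both problems concern domination. In the complement of a $c$-closed graph, every edge dominates all but $c-1$ vertices, and the maximal cliques become dominating independent sets. Künnemann and Redzic~\cite{KR}, building on~\cite{FKR}, search for such sets using three facts:
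\begin{itemize}
\item A small dominating set contains a \emph{heavy} vertex, one adjacent to a constant fraction of the graph.
\item A graph with few edges has few heavy vertices.
\item Choosing a vertex $v$ and deleting $N[v]$ leaves an instance of the same problem.
\end{itemize}
We use this method for an upper bound and for an algorithm. Our constructions show that its recursion can be tight.

\subparagraph{Maximal Cliques in $c$-Closed Graphs.}
We first state what the recursion gives.

\begin{theorem}\label{thm:upper}
Let $c,k\ge1$. A $c$-closed graph on $n$ vertices has at most $1+k2^{c+2}n^{2-2^{1-k}}$ maximal cliques of size at most $k$. It has at most $1+c2^{c+2}n^{2-2^{1-c}}$ maximal cliques in total.
\end{theorem}

Exponents of this form already arise from the recursion into neighbourhoods in~\cite{FRSWW}. The gain here is in the dependence on $c$, which drops from $2^{\Theta(c^2)}$ to $O(c2^c)$.

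For $k=2$ the exponent $3/2$ is attained by incidence graphs of projective planes. One might expect the later steps of the recursion to be wasteful. Indeed, if \emph{all} pairs of vertices have boundedly many common neighbours, then there are only $O(n^{3/2})$ triangles~\cite{AS}. Our main result is that the next step is tight as well.

\begin{theorem}\label{thm:five}
There are $K_4$-free $5$-closed graphs on $n$ vertices with $\Omega(n^{7/4})$ triangles, and hence with $\Omega(n^{7/4})$ maximal cliques. They contain no induced $K_{2,3}$.
\end{theorem}

Graphs of bounded clique number are singled out in~\cite[Appendix~D]{FRSWW}, and clique counts in such graphs without an induced $K_{s,t}$ are studied in~\cite{LTTZ}. For $K_4$-free graphs we obtain tight bounds in both settings.

\begin{corollary}\label{cor:tight}
Fix $c\ge5$ and $t\ge3$.
\begin{enumerate}
\item The largest number of maximal cliques in an $n$-vertex $K_4$-free $c$-closed graph is $\Theta(n^{7/4})$.
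\item The largest number of triangles in an $n$-vertex $K_4$-free graph with no induced $K_{2,t}$ is $\Theta(n^{7/4})$.
\end{enumerate}
\end{corollary}

This leaves the possibility that $3/2$ is correct for $c=3$ or $c=4$. A variant of the construction rules that out.

\begin{theorem}\label{thm:three}
There are $K_4$-free $3$-closed graphs on $n$ vertices with $\Omega(n^{8/5})$ maximal cliques. They contain no induced $4$-cycle.
\end{theorem}

The resulting ranges for the exponent of $F(n,c)$ are as follows.
\begin{center}
\begin{tabular}{c|cccc}
 & $c=2$ & $c=3$ & $c=4$ & $c\ge5$\\ \hline
lower bound of~\cite{FRSWW} & $3/2$ & $3/2$ & $3/2$ & $3/2$\\
lower bound proved here & & $8/5$ & $8/5$ & $7/4$\\
upper bound & $3/2$ & $7/4$ & $15/8$ & $2-2^{1-c}$
\end{tabular}
\end{center}
Thus $F(n,c)=O(n^{3/2})$ holds if and only if $c\le2$. We do not close the remaining gaps in the table, so without a restriction on the clique number the first problem is only partly resolved.

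\subparagraph{Listing Wedges in $c$-Closed Graphs.}
A $c$-closed graph has at most $(c-1)\binom n2$ wedges. Fox et al.\ list them using fast matrix multiplication. Koana and Nichterlein~\cite{KN} give an algorithm running in time $O(cn^2+m^{3/2})$, where $m$ is the number of edges. The obstacle is that large cliques contain many paths of length two that are not induced. Heavy vertices allow us to skip almost all of them.

\begin{theorem}\label{thm:wedges}
Given $c$ and a $c$-closed graph with $n$ vertices, $m$ edges and $w$ wedges, all wedges can be listed deterministically in time $O(n+cm+w)=O(cn^2)$. For $2\le c\le n/14$, some $c$-closed graph on $n$ vertices has $\Omega(cn^2)$ wedges.
\end{theorem}

\section{Preliminaries}

All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. The \emph{defect} of an edge $e=xy$ in a graph $H$ is the number of vertices it fails to dominate:
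\[
\df_H(e)=\big|V(H)\setminus(N[x]\cup N[y])\big|.
\]
We measure $H$ by the weighted edge count
\[
\Psi(H)=9\sum_{e\in E(H)}2^{\df_H(e)}.
\]
The following is immediate from the definitions.

\begin{observation}\label{obs:complement}
Let $H$ be the complement of $G$. The maximal cliques of $G$ are the dominating independent sets of $H$. Moreover, $G$ is $c$-closed if and only if every edge of $H$ has defect less than $c$.
\end{observation}

Our constructions are covering graphs in the sense of Gross and Tucker~\cite{GT}. Let $\Gamma$ be a graph, $W$ a finite vector space over $\F_2$, and $\lambda\colon E(\Gamma)\to W$ a labelling. The \emph{lift} $\Gamma^\lambda$ has vertex set $V(\Gamma)\times W$. In it, $(x,g)$ and $(x',g')$ are adjacent if and only if $xx'\in E(\Gamma)$ and $g+g'=\lambda(xx')$.

Algorithms run on a word RAM. A lazily initialised adjacency matrix answers adjacency queries in constant time after $O(n+m)$ preprocessing time.

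\section{Maximal Cliques in $c$-Closed Graphs}

We first prove Theorem~\ref{thm:upper}. We then give the construction behind Theorems~\ref{thm:five} and~\ref{thm:three}, and deduce Corollary~\ref{cor:tight}.

\subsection{Upper Bound}

The first lemma is the heavy-vertex argument, applied to every edge at once.

\begin{lemma}\label{lem:heavy}
Every graph $H$ has a vertex cover of size at most $\sqrt{\Psi(H)}$.
\end{lemma}
\begin{proof}
We may assume that $H$ has an edge. Let $\nu=|V(H)|$. If some edge has defect at least $\nu/2$, then $\Psi(H)\ge9\cdot2^{\nu/2}\ge\nu^2$, and we take all vertices.

Otherwise every edge $xy$ satisfies $|N(x)\cup N(y)|>\nu/2$. Call a vertex \emph{heavy} if its degree exceeds $\nu/4$. The heavy vertices then form a vertex cover. Their number $h$ satisfies $h\le\nu$ and $h\le8|E(H)|/\nu$. Hence $h^2\le8|E(H)|\le\Psi(H)$.
\end{proof}

Branching on a vertex cover does not increase the total weight.

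\begin{lemma}\label{lem:branch}
Let $\{v_1,\dots,v_h\}$ be a vertex cover of $H$, and put $H_i=H-(N[v_i]\cup\{v_1,\dots,v_{i-1}\})$.
\begin{enumerate}
\item With at most one exception, every dominating independent set of $H$ has the form $\{v_i\}\cup S'$, where $S'$ is a dominating independent set of $H_i$.
\item Every edge $e$ of $H_i$ satisfies $\df_{H_i}(e)\le\df_H(e)-1$.
\item $\sum_i\Psi(H_i)\le\Psi(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertices outside the cover form an independent set, so a dominating independent set that avoids the cover consists of all of them. For any other dominating independent set $S$, let $i$ be least with $v_i\in S$. Then $S\setminus\{v_i\}$ lies in $H_i$. It dominates $H_i$, because $v_i$ dominates no vertex there. This proves the first claim.

Suppose that an edge $e$ occurs exactly in $H_{i_1},\dots,H_{i_r}$, where $i_1<\dots<i_r$. It dominates none of $v_{i_1},\dots,v_{i_r}$ in $H$, and the first $\ell$ of these vertices are absent from $H_{i_\ell}$. Thus $\df_{H_{i_\ell}}(e)\le\df_H(e)-\ell$. This gives the second claim, and the third follows from $\sum_{\ell\ge1}2^{-\ell}=1$.
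\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show by induction on $j\ge0$ that
\[
1+j\,\Psi(H)^{1-2^{-j}}
\]
bounds both of the following:
\begin{enumerate}
\item[(a)] the number of dominating independent sets of $H$ of size at most $j$;
\item[(b)] the number of all dominating independent sets of $H$, if every edge has defect less than $j$.
\end{enumerate}
For $j=0$, only the empty set can be counted in (a), and $H$ has no edges in (b). Both counts are at most one.

Let $j\ge1$, and write $\varepsilon=2^{1-j}$ and $\Psi=\Psi(H)$. We may assume that $H$ has an edge. Apply Lemma~\ref{lem:branch} to a cover of size $h\le\sqrt\Psi$ given by Lemma~\ref{lem:heavy}. By induction and concavity, either count is at most
\[
1+h+(j-1)\sum_{i=1}^h\Psi(H_i)^{1-\varepsilon}
\le1+h+(j-1)h^{\varepsilon}\Psi^{1-\varepsilon}
\le1+j\,\Psi^{1-\varepsilon/2}.
\]
This completes the induction.

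If $H$ is the complement of an $n$-vertex $c$-closed graph, then $\Psi(H)\le9\cdot2^{c-1}\binom n2\le2^{c+2}n^2$ by Observation~\ref{obs:complement}. Now take $j=k$ in (a) and $j=c$ in (b).
\end{proof}

\subsection{Lower Bound}

For $k=3$, the proof above suggests what an extremal graph should look like. It should have about $q^4$ vertices, each with about $q^2$ neighbours, and each edge should lie in about $q$ triangles. We begin with a graph that has these local parameters but only $q^3$ vertices, so that a typical nonadjacent pair also has $q$ common neighbours. We then pass to a lift that preserves all triangles and separates these common neighbours.

\subparagraph{The base graph.}
Let $q\ge2$ be a power of two and let $\F=\F_q$. For $u,u'\in\F^2$, put $[u,u']=u_1u_2'+u_2u_1'$. This bilinear form is symmetric and satisfies $[u,u]=0$. Let $\Gamma_0$ be the graph on $\F^2\times\F$ in which
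\[
(u,z)\sim(u',z')\iff z+z'+[u,u']=1.
\]
This is an orthogonality graph in characteristic two, of the kind used by Alon and Krivelevich~\cite{AK}.

\begin{lemma}\label{lem:line}
Let $x=(u,z)$ and $x'=(u',z')$ be distinct vertices of $\Gamma_0$, and put
\[
p=u+u',\qquad s=[u,u'],\qquad\gamma=z+z'+s.
\]
If $p=0$, then $x$ and $x'$ have no common neighbour. Otherwise there is $(v,\zeta)$ such that their common neighbours are exactly the $q$ vertices
\[
y_t=(v+tp,\ \zeta+ts),\qquad t\in\F.
\]
Furthermore, $y_t\sim y_{t'}$ if and only if $\gamma(t+t')=1$.
\end{lemma}
\begin{proof}
A vertex $(v,\zeta)$ is a common neighbour if and only if $[p,v]=z+z'$ and $\zeta=1+z+[u,v]$. If $p=0$, then $z\ne z'$ and the first equation has no solution. If $p\ne0$, its solutions form a coset of $\F p$. Since $[u,p]=s$, this gives the stated list. Finally,
\[
(\zeta+ts)+(\zeta+t's)+[v+tp,v+t'p]=(t+t')(s+[p,v])=(t+t')\gamma.\qedhere
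\]
\end{proof}

Note that $x\sim x'$ if and only if $\gamma=1$. Fix an additive subgroup $Z\subseteq\F$ of index two with $1\notin Z$. Let $\Gamma$ be the subgraph of $\Gamma_0$ induced by $\F^2\times Z$.

\begin{lemma}\label{lem:base}
The graph $\Gamma$ is $K_4$-free. It has $q^3/2$ vertices and at least $q^6/64$ triangles.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:line}, any $K_4$ in $\Gamma_0$ has the form $\{x,x',y_t,y_{t+1}\}$ with $\gamma=1$. The last coordinates of its vertices sum to $z+z'+s=1$, so they do not all lie in $Z$.

To count ordered triangles $(u,z),(u',z'),(u'',z'')$, first choose $z,z',z''\in Z$ freely. This prescribes $[u,u']$, $[u,u'']$ and $[u',u'']$, and the prescribed values are nonzero because $1\notin Z$. There are $q^2-1$ choices for $u$ and then $q$ choices for $u'$. These two vectors form a basis, so there is exactly one choice for $u''$. The number of triangles is therefore $(q/2)^3q(q^2-1)/6\ge q^6/64$.
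\end{proof}

\subparagraph{The labelling.}
For $x=(u,z)$, $x'=(u',z')$ and $i\in\{1,2\}$, define
\[
\mu_i(x,x')=zu_i'+z'u_i,\qquad
f_i(x,x')=\mu_i(x,x')^2+\mu_i(x,x')\,(u_i+u_i').
\]
The function $f=(f_1,f_2)$ is symmetric in $x$ and $x'$, so it labels the edges of $\Gamma_0$ with elements of $\F^2$. The construction rests on two identities.

\begin{lemma}\label{lem:label}
The labelling $f$ has the following properties.
\begin{enumerate}
\item It sums to zero over the edges of any triangle of $\Gamma_0$.
\item In the notation of Lemma~\ref{lem:line}, with $p\ne0$, we have for all $t\in\F$
\[
f(x,y_t)+f(x',y_t)=f(x,y_0)+f(x',y_0)+\theta(t)\,(p_1^2,p_2^2),
\]
where $\theta(t)=(1+\gamma)(\gamma t^2+t)$.
\end{enumerate}
\end{lemma}

Both identities are verified in Appendix~\ref{app:label}. The first one controls the structure of the lift.

\begin{lemma}\label{lem:lift}
Let $\lambda\colon E(\Gamma)\to W$ sum to zero on every triangle.
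\begin{enumerate}
\item The lift $\Gamma^\lambda$ is $K_4$-free and has $|W|$ times as many triangles as $\Gamma$.
\item Let $(x,g)$ and $(x',g')$ be distinct nonadjacent vertices of $\Gamma^\lambda$ with a common neighbour. Then $x$ and $x'$ are distinct and nonadjacent. The common neighbours of $(x,g)$ and $(x',g')$ induce a graph isomorphic to the one induced in $\Gamma$ by
\[
\{y\in N(x)\cap N(x'):\ \lambda(xy)+\lambda(x'y)=g+g'\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every clique of $\Gamma^\lambda$ projects onto a clique of the same size. Over a triangle of $\Gamma$, choosing a lift of one vertex determines adjacent lifts of the other two. These are adjacent to each other because the labels sum to zero. This proves the first claim.

A vertex $(y,g'')$ is a common neighbour exactly when $y\in N(x)\cap N(x')$ and $g''=g+\lambda(xy)=g'+\lambda(x'y)$. Thus projection is a bijection from the common neighbours onto the displayed set.

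Suppose this set contains a vertex $y$. If $x=x'$, then $g=g'$, which is excluded. If $x\sim x'$, then the triangle $xx'y$ gives $g+g'=\lambda(xx')$, which is also excluded. Finally, if two vertices $y,y'$ of the set are adjacent, then the triangle $xyy'$ shows that the corresponding common neighbours are adjacent.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:five} and~\ref{thm:three}]
Let $\varphi\colon\F^2\to W$ be an additive map, and let $G=\Gamma^\lambda$ with $\lambda=\varphi\circ f$. By Lemma~\ref{lem:label}, $\lambda$ sums to zero on triangles. By Lemmas~\ref{lem:base} and~\ref{lem:lift}, $G$ is $K_4$-free, has $q^3|W|/2$ vertices, and has at least $q^6|W|/64$ triangles. Each triangle is a maximal clique.

Consider distinct nonadjacent vertices $(x,g)$ and $(x',g')$ with a common neighbour. By Lemmas~\ref{lem:line} and~\ref{lem:lift}, the pair $x,x'$ has $p\ne0$ and $\gamma\ne1$. By Lemma~\ref{lem:label}, the common neighbours correspond to those $y_t\in V(\Gamma)$ for which
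\begin{equation}\label{eq:fibre}
\varphi\big(p_1^2\,\theta(t),\ p_2^2\,\theta(t)\big)=b,
\end{equation}
where $b\in W$ does not depend on $t$. Moreover,
\[
\theta(t)+\theta(t')=(1+\gamma)(t+t')\big(\gamma(t+t')+1\big).
\]
So if $t\ne t'$ and $\theta(t)=\theta(t')$, then $\gamma(t+t')=1$, and $y_t\sim y_{t'}$ by Lemma~\ref{lem:line}. Each value of $\theta$ therefore contributes a clique of at most two common neighbours. It remains to choose $\varphi$ so that few values of $\theta$ satisfy~\eqref{eq:fibre}.

\emph{Case $c=3$.} Take $W=\F^2$ and let $\varphi$ be the identity. Since $p\ne0$, at most one value of $\theta$ satisfies~\eqref{eq:fibre}. The common neighbourhood of any nonadjacent pair is thus a clique of size at most two. Hence $G$ is $3$-closed and has no induced $4$-cycle. It has $q^5/2$ vertices and at least $q^8/64$ triangles.

\emph{Case $c=5$.} Take $W=\F$ and $\varphi(X,Y)=X^2+Y$, which is additive in characteristic two.\footnote{Its kernel is the standard example of a scattered subspace; see~\cite{BL}.} Then~\eqref{eq:fibre} reads
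\[
p_1^4\,\theta^2+p_2^2\,\theta=b.
\]
Since $p\ne0$, this equation has degree one or two in $\theta$, so it has at most two solutions. The common neighbourhood of any nonadjacent pair is thus covered by two cliques of size at most two. Hence $G$ is $5$-closed and has no induced $K_{2,3}$. It has $q^4/2$ vertices and at least $q^7/64$ triangles.

For arbitrary large $n$, take the largest power of two $q$ for which $G$ has at most $n$ vertices, and add isolated vertices. This loses only a constant factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Both lower bounds follow from Theorem~\ref{thm:five}. The first upper bound is Theorem~\ref{thm:upper} with $k=3$.

For the second, let $G$ be $K_4$-free with no induced $K_{2,t}$. The common neighbourhood of a nonadjacent pair contains no triangle and no independent set of size $t$. It therefore has fewer vertices than the Ramsey number $R(3,t)$, so $G$ is $R(3,t)$-closed. Its triangles are maximal cliques, and Theorem~\ref{thm:upper} applies again.
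\end{proof}

\section{Listing Wedges in $c$-Closed Graphs}

This section proves Theorem~\ref{thm:wedges}, with one lemma for each of its two statements.

\subsection{Algorithm}

The wedges with centre $v$ correspond to the nonadjacent pairs inside $N(v)$. Every such pair almost dominates the complement graph, so it contains a vertex that is heavy there. Scanning that vertex is paid for by the wedges it reveals.

\begin{lemma}
Let $v$ be a vertex of a $c$-closed graph, and let $w_v$ be the number of wedges with centre $v$. These wedges can be listed in time $O(1+c\deg(v)+w_v)$.
\end{lemma}
\begin{proof}
Start with $U=N(v)$ and $Q=\emptyset$. While $|U|\ge2c$ and $|Q|<c$, pick $x\in U$, compare it with all other vertices of $U$, and proceed as follows.
\begin{enumerate}
\item If $x$ is adjacent to all of them, move $x$ from $U$ to $Q$.
\item Otherwise pick a non-neighbour $y\in U\setminus\{x\}$ of $x$ and compare it with $U$ as well. Take whichever of $x$ and $y$ has more non-neighbours in $U$. Report its nonadjacent pairs in $U$ and delete it from $U$.
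\end{enumerate}
If the loop ends with $|Q|=c$, stop. Otherwise test all remaining pairs in $U$.

Every vertex of $Q$ is adjacent to all of the current $U$. So if $|Q|=c$, then $U$ is a clique, because the graph is $c$-closed. It follows that every nonadjacent pair is reported exactly once, either when the first of its vertices leaves $U$ or in the final test.

A round takes time $O(|U|)$. There are at most $c$ rounds of the first kind, and they cost $O(c\deg(v))$ in total. In a round of the second kind, $x$ and $y$ have fewer than $c\le|U|/2$ common neighbours. One of them therefore has more than $|U|/4$ non-neighbours in $U$, so the round reports more than $|U|/4$ wedges. These rounds cost $O(w_v)$ in total. The final test has $|U|<2c$ and costs $O(|U|^2)=O(c\deg(v))$.
\end{proof}

Summing over $v$ gives time $O(n+cm+w)$. This is $O(cn^2)$, since $w\le(c-1)\binom n2$.

\subsection{Lower Bound}

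A standard blow-up shows that the output alone can be this large.

\begin{lemma}
For $2\le c\le n/14$, there is a $c$-closed graph on $n$ vertices with $\Omega(cn^2)$ wedges.
\end{lemma}
\begin{proof}
Let $q\ge2$ be the largest power of two with $2(c-1)(q^2+q+1)\le n$, so that $q^2=\Theta(n/c)$. Take the incidence graph of a projective plane of order $q$. Replace each vertex by a clique of size $c-1$ and each edge by a complete bipartite graph. Then pad to $n$ vertices with isolated vertices.

Two vertices of the incidence graph have at most one common neighbour, so the result is $c$-closed. Each pair of points, together with the line through them, contributes $(c-1)^3$ wedges. The total is $\Omega(q^4c^3)=\Omega(cn^2)$.
\end{proof}

\appendix
\section{Properties of the Labelling}\label{app:label}

We prove Lemma~\ref{lem:label}. All computations take place in characteristic two. Fix a coordinate $i\in\{1,2\}$ throughout. Expanding a $3\times3$ determinant with two equal rows shows that all $u,u',u''\in\F^2$ satisfy
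\begin{equation}\label{eq:cramer}
[u',u'']\,u_i+[u,u'']\,u'_i+[u,u']\,u''_i=0.
\end{equation}

\begin{proof}[Proof of the first property]
Let $x_1,x_2,x_3$ form a triangle, where $x_j=(u^{(j)},z_j)$. Write
\[
a_j=u^{(j)}_i,\qquad A=a_1+a_2+a_3,\qquad e_{jk}=z_j+z_k.
\]
Adjacency says that $e_{jk}=1+[u^{(j)},u^{(k)}]$ for $j\ne k$. By~\eqref{eq:cramer},
\begin{equation}\label{eq:sum}
\sum_{j<k}\mu_i(x_j,x_k)=e_{23}a_1+e_{13}a_2+e_{12}a_3=A.
\end{equation}
Squaring gives $\sum_{j<k}\mu_i(x_j,x_k)^2=A^2$.

Next, $\mu_i(x_j,x_k)(a_j+a_k)=z_ja_k^2+z_ka_j^2+e_{jk}a_ja_k$. Since $e_{12}+e_{13}+e_{23}=0$, we obtain
\begin{align*}
\sum_{j<k}\mu_i(x_j,x_k)(a_j+a_k)
&=e_{23}a_1^2+e_{13}a_2^2+e_{12}a_3^2+\sum_{j<k}e_{jk}a_ja_k\\
&=(e_{23}a_1+e_{13}a_2+e_{12}a_3)(a_1+a_2+a_3).
\end{align*}
This equals $A^2$ by~\eqref{eq:sum}. Hence $\sum_{j<k}f_i(x_j,x_k)=A^2+A^2=0$.
\end{proof}

\begin{proof}[Proof of the second property]
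Write $a=u_i$, $a'=u_i'$, $\alpha=v_i$ and $\pi=p_i=a+a'$. Put
\[
\kappa=z\pi+sa,\qquad\kappa'=z'\pi+sa',
\]
so that $\kappa+\kappa'=\gamma\pi$. Then $\mu_i(x,y_t)=z\alpha+\zeta a+t\kappa$, and therefore
\[
f_i(x,y_t)=f_i(x,y_0)+t^2(\kappa^2+\kappa\pi)+t\big((z\alpha+\zeta a)\pi+(a+\alpha)\kappa\big).
\]
The same formula holds for $x'$, with $z',a',\kappa'$ in place of $z,a,\kappa$.

In the sum of the two formulas, the coefficient of $t^2$ is $\gamma^2\pi^2+\gamma\pi^2=(1+\gamma)\gamma\pi^2$. The coefficient of $t$ is
\begin{align}
&\big((z+z')\alpha+\zeta\pi\big)\pi+\alpha\gamma\pi+(za+z'a')\pi+s\pi^2\notag\\
&\qquad=\pi\,\big(s\alpha+\zeta\pi+za+z'a'+s\pi\big).\label{eq:linear}
\end{align}
Since $y_0$ is adjacent to both $x'$ and $x$, we have $\zeta=1+z'+[u',v]=1+z+[u,v]$. Together with~\eqref{eq:cramer}, this gives
\[
\zeta\pi=a\,(1+z'+[u',v])+a'\,(1+z+[u,v])=\pi+z'a+za'+s\alpha.
\]
Substituting into~\eqref{eq:linear}, the coefficient of $t$ becomes
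\[
\pi\big(\pi+(z+z')\pi+s\pi\big)=(1+\gamma)\pi^2.
\]
The part of the sum that depends on $t$ is thus $(1+\gamma)(\gamma t^2+t)\,\pi^2=\theta(t)\,p_i^2$.
\end{proof}

\end{document}
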